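\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ahom}{\bar{\mathbf{a}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uL}{\underline{L}}
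\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf\Large Quantitative homogenization of Poisson point clouds\\ by isotropy and concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Armstrong and Venkatraman on supercritical continuum percolation clusters: the large-scale Lipschitz estimate, the optimal corrector bounds and the optimal error estimate for the Dirichlet problem. The renormalization of subadditive quantities is replaced by a computation in a single ball, where the flux of a harmonic extension concentrates and its mean is determined by rotation invariance. The error estimate is proved with two corrections to its statement, and we show that both are needed.
\end{abstract}

\section{Introduction}

\subsection{Background and overview}

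In this paper we give a new proof of the quantitative homogenization results of Armstrong and Venkatraman~\cite{AV}. They concern the graph whose vertices are the points of a Poisson process of intensity~$\lambda$ on~$\Rd$, $d\geq2$, two points being adjacent if their distance is at most one. Throughout, $\lambda$ is any number above the percolation threshold~$\lambda_c(d)$, so that there is almost surely exactly one infinite component~\cite{MR}. This cluster has holes, dead ends and vertices of arbitrarily large degree. Qualitative homogenization in such settings is treated in~\cite{BC,Fag}.

\smallskip

The main difficulty in the quantitative theory is to obtain some algebraic rate. In~\cite{AV}, following~\cite{AS,AKM,AD}, this is done by introducing two dual subadditive energies and closing the gap between them by an iteration over scales. A two-scale expansion and a Campanato iteration then give large-scale regularity, in the tradition of~\cite{AL}. Green function bounds and concentration lead from there to the correctors, as in~\cite{Dario}.

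A second line of work starts from concentration inequalities~\cite{NS,GO,GNO}; for degenerate media see~\cite{BK,BCCV}. Its most economical version known to us is that of~\cite{CGQ,GQ}, which treats positive degenerate coefficients. It passes through Gehring's lemma, quenched and annealed Meyers estimates and a buckling argument, and its exponents of stochastic integrability depend on the law of the medium.

\smallskip

We use instead the invariance of the Poisson process under all orthogonal maps. Extend a function~$g$ harmonically into the part of the cluster lying in a ball, and average the flux of the extension over the ball. The expectation of this vector is a linear functional of the boundary values which commutes with orthogonal maps. Up to a scalar there is only one such functional, namely the average of~$\nabla g$. The flux is also close to its expectation, by the Efron--Stein inequality. Thus the homogenized relation between flux and gradient appears at once, with an algebraic error. We never compare the scalars obtained on different scales, because they all give the same equation~$\Delta u=0$. The three main results follow from this.

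\begin{itemize}
\item Theorem~\ref{t.reg}, the large-scale $C^{0,1}$ estimate, is obtained by summing the errors in an approximate mean value property over dyadic scales.
\item Theorem~\ref{t.corr}, on the correctors, follows from a second use of the Efron--Stein inequality. The maximal ergodic theorem takes the place of Green function bounds.
\item Theorem~\ref{t.hom}, the error estimate, follows from one two-scale computation, applied to the problem and to its dual.
\end{itemize}

The proof uses no subadditive quantities, random cube partitions, Campanato iteration or Meyers estimates. In exchange it relies on isotropy, so that, unlike the method of~\cite{AV}, it does not apply to lattice models. We quote one percolation estimate and one concentration inequality (Propositions~\ref{p.perc} and~\ref{p.ES}), Wiener's ergodic and maximal theorems~\cite{Wiener}, and textbook facts about Sobolev spaces and the Laplacian. No result from homogenization theory is assumed.

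\smallskip

Several ingredients are borrowed. Hole filling is due to Widman~\cite{Widman}. Its combination with concentration, and the use of a Lipschitz random radius, appear in~\cite{GNO,GQ}. The sensitivity argument of Section~\ref{s.corr} descends from~\cite{NS,GO,GNO,Dario}. Section~\ref{s.hom} adapts the usual flux corrector and the duality method for $L^2$ errors; see~\cite{Suslina} and~\cite[Chapter~6]{AKM}. Expressing homogenization as a relation between the averaged flux and gradient of an arbitrary solution is the point of view of~\cite{AKM}, and lattice symmetries are used to control averaged exit laws in~\cite{BZ}. We are not aware of an earlier use of rotation invariance as in Lemma~\ref{l.mean}.

\subsection{Setting and statements of the main results}

We write~$\eta$ for the point cloud, $y\sim z$ for adjacency and~$\eta_*$ for the infinite cluster. Functions on~$\Rd$, such as $\ell_e(x):=e\cdot x$, are restricted to~$\eta_*$ without comment. For $u,v:\eta_*\to\R$ and $A\subseteq\Rd$, set
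\[
\cL u(y):=\sum_{z\sim y}(u(z)-u(y)),\qquad
\cE_A(u,v):=\sum_{\{y,z\}}(u(z)-u(y))(v(z)-v(y)),
\]
where the second sum is over the edges of~$\eta_*$ with at least one endpoint in~$A$. Our graph norms are
\begin{gather*}
\|u\|_A^2:=\sum_{y\in\eta_*\cap A}u(y)^2,\qquad \|\nabla u\|_A^2:=\cE_A(u,u),\\
\|f\|_{-1,A}:=\sup\Bigl\{\sum_y f(y)\xi(y)\,:\,\xi=0\text{ outside }A,\ \|\nabla\xi\|\leq1\Bigr\}.
\end{gather*}
We omit~$A$ when $A=\Rd$. The symbols $L^p$ and $\uL^p$ refer to Lebesgue measure and normalized Lebesgue measure. As in~\cite{AKM}, $X=\O_s(M)$ means that $\E[\exp((|X|/M)^s)]\leq2$.

\begin{theorem}[Large-scale $C^{0,1}$ regularity]\label{t.reg}
There exist $s(d)>0$, $C(d,\lambda)<\infty$ and a random variable $\X=\O_s(C)$ such that, whenever $\X\leq r\leq R/2$ and $\cL u=f$ on $\eta_*\cap B_R$,
\[
\sup_{t\in[r,R/2]}t^{-\frac d2}\|\nabla u\|_{B_t}
\leq \frac CR\inf_{k\in\R}R^{-\frac d2}\|u-k\|_{B_R}+C\int_r^R t^{-\frac d2}\|f\|_{-1,B_t}\,\frac{dt}t\,.
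\]
\end{theorem}

Fix a radial function $0\leq\Psi\in C_c^\infty(B_1)$ of unit mass, and write $\Psi_r:=r^{-d}\Psi(\cdot/r)$. Let $\pi(x)$ be the point of~$\eta_*$ nearest to $x\in\Rd$, with ties broken lexicographically. The \emph{coarsening} of $u:\eta_*\to\R$ and its mollifications are
\[
[u]:=\Psi*(u\circ\pi),\qquad [u]_r:=\Psi_r*[u].
\]

\begin{theorem}[Optimal corrector estimates]\label{t.corr}
For each unit vector~$e$ there is a random function $\phi_e:\eta_*\to\R$, with stationary increments, such that $\cL(\ell_e+\phi_e)=0$. There is $s(d)>0$ such that, for every $\Phi\in C_c^\infty(\Rd)$ and $r\geq1$,
\[
\int_{\Rd}\nabla[\phi_e](x)\,r^{-d}\Phi(x/r)\,dx=\O_s\bigl(Cr^{-\frac d2}\bigr),
\]
with $C=C(d,\lambda,\Phi)$. Moreover, for $\mathfrak s>0$ and $\eps\in(0,\frac12]$, with $C=C(d,\lambda,\mathfrak s)$,
\[
\bigl\|(\nabla[\phi_e])(\cdot/\eps)\bigr\|_{H^{-\mathfrak s}(B_1)}=
\begin{cases}
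\O_s(C\eps^{\mathfrak s})&\text{if }\mathfrak s<d/2,\\
\O_s(C\eps^{d/2}|\log\eps|^{1/2})&\text{if }\mathfrak s=d/2,\\
\O_s(C\eps^{d/2})&\text{if }\mathfrak s>d/2.
\end{cases}
\]
\end{theorem}

Let $U_0\subseteq[-\frac12,\frac12]^d$ be a convex or $C^{1,1}$ domain. For an integer $m\geq1$, put
\[
R:=3^m,\qquad U:=RU_0,\qquad V:=\{x\in U:\dist(x,\partial U)\geq2\}.
\]
We measure $\bar u\in C^2(U)\cap H^1_0(U)$ by the norm
\[
\|\bar u\|_*:=R^{\frac d2}\bigl(R^2\|\Delta\bar u\|_{L^\infty(U)}+R^3\Lip(\Delta\bar u)\bigr),
\]
which scales like $\|\bar u\|_{L^2(U)}$: if $\bar u=\bar u_0(\cdot/R)$, the ratio of the two does not depend on~$m$.

\begin{theorem}[Homogenization error estimate]\label{t.hom}
There exist a scalar $\ahom(d,\lambda)>0$, an exponent $s(d)>0$, a constant $C(d,\lambda,U_0)<\infty$ and random variables $\X=\O_s(C(d,\lambda))$ and $\mathcal Y_m=\O_s(Cm^{-1/4})$ with the following property. If $3^m\geq\X$ and $\bar u\in C^2(U)\cap H^1_0(U)$, then the unique solution of
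\[
\cL u=\ahom\Delta\bar u\ \text{ on }\eta_*\cap V,\qquad u=0\ \text{ on }\eta_*\setminus V
\]
satisfies
\[
\|u-\bar u\|_U\leq\|\bar u\|_*\cdot
\begin{cases}
C\,3^{-m}&\text{if }d\geq3,\\
(C+\mathcal Y_m)\,m^{1/2}3^{-m}&\text{if }d=2.
\end{cases}
\]
\end{theorem}

\begin{remark}
These are Theorems~1.1--1.3 of~\cite{AV}. In the first two, only conventions differ: that paper uses the largest component of the cluster in a ball, and coarsens over the cells of a random partition. See Remarks~\ref{r.component} and~\ref{r.coarse}. The third is stated in~\cite{AV} with $\|\bar u\|_{L^2(U)}$ in place of~$\|\bar u\|_*$, and without~$\mathcal Y_m$. We show in Appendix~\ref{a.nec} that either of these changes makes it false. Note that $\mathcal Y_m\to0$ almost surely, so in the plane, too, a deterministic constant serves for all large~$m$.
\end{remark}

\section{Large-scale geometry of the cluster}\label{s.geom}

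In this section we describe the local geometry by a single random radius and deduce the Poincar\'e and Caccioppoli inequalities.

Constants $C,c$ depend on $d$ and~$\lambda$. We write $X=\O(M)$ if $X=\O_s(CM)$ for some $s>0$ \emph{depending only on~$d$}; equivalently, $\E[|X|^n]^{1/n}\leq Cn^{1/s}M$ for all $n\geq1$. By the inequalities of Minkowski and H\"older, such bounds may be added, integrated and multiplied. The maximum of $n\geq2$ variables which are $\O(M)$ is $\O(M\log^Cn)$. If $r$ runs through the powers of~$2$ or of~$3$, and $\beta=\beta(d)>0$, a union bound gives
\begin{equation}\label{e.minscale}
X_r=\O(r^{-\beta})\quad\Longrightarrow\quad\sup\{r:|X_r|>1\}=\O(1).
\end{equation}

\subsection{Percolation and concentration estimates}

Let $Q_n(z):=z+[-\frac n2,\frac n2)^d$. We quote the following two results.

\begin{proposition}[{\cite{PP}; \cite[Proposition 10.13]{Penrose}}]\label{p.perc}
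With probability at least $1-Ce^{-cn}$, the graph on $\eta\cap Q_n(z)$ has a component of diameter at least~$n/2$, and all its other components have diameter less than~$n/10$.
\end{proposition}

\begin{proposition}[{Efron--Stein inequality for moments~\cite[Theorem 2]{BBLM}}]\label{p.ES}
Partition~$\Rd$ into congruent cubes~$Q$. Let $\eta^Q$ agree with~$\eta$ outside~$Q$, and with a fixed independent copy of~$\eta$ inside~$Q$. For square integrable $Z=Z(\eta)$ and $n\geq2$,
\[
\E\bigl[|Z-\E Z|^n\bigr]^{\frac1n}\leq C\sqrt n\;\E\Bigl[\Bigl(\sum_Q\bigl(Z(\eta^Q)-Z(\eta)\bigr)^2\Bigr)^{\frac n2}\Bigr]^{\frac1n}.
\]
\end{proposition}

The reference treats finitely many variables; the countable case follows by conditioning on finitely many cubes and using martingale convergence.

For $z\in\Zd$ and an integer $n\geq1$, call $Q_n(z)$ \emph{bad} if the event of Proposition~\ref{p.perc} fails or if the cube contains more than $2\lambda n^d$ points. This has probability at most $Ce^{-cn}$. Define
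\begin{equation}\label{e.rho}
\rho(x):=100d^2\vee\sup\Bigl\{100d^2n-\tfrac1{100}|x-z|\,:\,Q_n(z)\text{ is bad}\Bigr\}.
\end{equation}
This field is $\Zd$-stationary and $\frac1{100}$-Lipschitz. A union bound gives $\P[\rho(x)>t]\leq Ce^{-ct}$.

\begin{lemma}\label{l.rho}
For every $x\in\Rd$ and $t\geq\rho(x)$:
\begin{enumerate}
\item[(a)] $|\pi(x)-x|\leq\rho(x)$, and $B_t(x)$ contains at most $Ct^d$ points of~$\eta$;
\item[(b)] every path in~$\eta$ which starts in $B_{2d}(x)$ and leaves $B_{\rho(x)}(x)$ lies in~$\eta_*$;
\item[(c)] the oscillation of $u\circ\pi$ on $B_{5t}(x)$ is at most $Ct^{d/2}\|\nabla u\|_{B_{7t}(x)}$, for every $u:\eta_*\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\Zd$ be nearest to~$x$ and write $\rho=\rho(x)$. No cube $Q_n(z)$ with $n\geq\rho/(50d^2)$ is bad. The large components of these cubes are nested, so they all lie in~$\eta_*$. This gives~(a), and even $|\pi(x)-x|\leq\rho/(25d)$.

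Now take $n=\lfloor\rho/d\rfloor$, so that $Q_n(z)\subseteq B_\rho(x)$. A path which starts in $B_{\rho/(5d)}(x)$ and leaves $B_\rho(x)$ has an initial piece in $Q_n(z)$ of diameter at least~$n/10$. It therefore starts in the large component. This proves~(b), and shows that $\pi(x)$ and $\pi(x')$ are joined inside $B_{\rho(x)}(x)$ whenever $|x-x'|\leq1$. By chaining along a segment, any two points of $\pi(B_{5t}(x))$ are joined by a simple path in $B_{7t}(x)$. This path has at most $Ct^d$ edges, and~(c) follows by Cauchy--Schwarz.
\end{proof}

We introduce a weight and an energy density,
\[
K(x):=\rho(x)^{2d},\qquad Du(x):=\rho(x)^{-\frac d2}\|\nabla u\|_{B_{7\rho(x)}(x)}.
\]
At most $CK(x)$ edges have an endpoint in $B_{7\rho(x)}(x)$. By~(c),
\begin{equation}\label{e.local}
|\nabla[u](x)|+\sup_{B_{5\rho(x)}(x)}\bigl|u\circ\pi-[u](x)\bigr|\leq CK(x)Du(x).
\end{equation}
Since $\rho$ is comparable to $\rho(x)$ on $B_{7\rho(x)}(x)$, Fubini's theorem gives
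\begin{equation}\label{e.fubini}
\int_A(Du)^2\leq C\|\nabla u\|_{A'}^2,\qquad A':=\bigcup_{x\in A}B_{7\rho(x)}(x).
\end{equation}

We next describe the effect of resampling. Let $z\in\Zd$ and $\eta':=\eta^{Q_1(z)}$. We mark objects associated with~$\eta'$ by a prime and set $\tau_z:=\rho(z)+\rho'(z)$. The \emph{transplant} of $u:\eta_*\to\R$ is the function $\hat u:\eta_*'\to\R$ equal to~$u$ on $\eta_*\cap\eta_*'$ and to $u(\pi(z))$ elsewhere. Functions on~$\eta_*'$ are transplanted to~$\eta_*$ in the symmetric way.

\begin{lemma}\label{l.resample}
The clusters $\eta_*,\eta_*'$ agree outside $B_{\tau_z}(z)$, and $\pi=\pi'$ outside $B_{3\tau_z}(z)$. Along an edge of~$\eta_*'$ which is not an edge of~$\eta_*$, the increment of~$\hat u$ is at most $CK(z)Du(z)$, and it is zero unless the edge has an endpoint in~$Q_1(z)$.
\end{lemma}

\begin{proof}
Let $y\in\eta_*\setminus B_{\tau_z}(z)$. A path from~$y$ to infinity in~$\eta$ either avoids $Q_1(z)$ or reaches $B_{2d}(z)$ before entering $Q_1(z)$. In both cases $y\in\eta_*'$, in the second by Lemma~\ref{l.rho}(b) for~$\eta'$. The converse is symmetric, and Lemma~\ref{l.rho}(a) then gives the claim about~$\pi$. Finally, a new edge either has no endpoint in~$\eta_*$, in which case $\hat u$ is constant on it, or joins a point of~$\eta_*$ to a point of $\eta'\setminus\eta\subseteq Q_1(z)$, in which case~\eqref{e.local} applies.
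\end{proof}

Call a random variable \emph{$L$-local at~$x$} if, outside an event of probability $Ce^{-cL}$, it coincides with a function of $\eta\cap B_{CL}(x)$. Every function of the restrictions of $\eta_*$ and~$\rho$ to $B_{2L}(x)$ is $L$-local at~$x$. Indeed, outside such an event, only cubes with $n\leq L$ contribute to~\eqref{e.rho} on this ball, and $\rho\leq L/10$ there. By Lemma~\ref{l.rho}(b), a point $y\in\eta\cap B_{2L}(x)$ then lies in~$\eta_*$ exactly when it is connected to the complement of~$B_L(y)$.

\begin{lemma}[Averaging]\label{l.avg}
Let $L\geq1$ and let $\nu$ be a probability measure on~$\Rd$. Suppose that, uniformly for $x$ in its support, $X(x)=\O(1)$ and $X(x)=Y(x)+\O(\delta)$, where $Y(x)$ is $L$-local at~$x$. Then
\[
\int(X-\E X)\,d\nu=\O\Bigl(\delta+L^{-1}+\sup_x\nu(B_L(x))^{\frac12}\Bigr).
\]
\end{lemma}

\begin{proof}
Take the function of $\eta\cap B_{CL}(x)$ which equals $Y(x)$ off the exceptional event~$\mathcal B$, and truncate it to $[-L,L]$. It differs from $X(x)$ by at most $|X-Y|+X^2/L+2L1_{\mathcal B}=\O(\delta+L^{-1})$. Hence $\tilde X(x):=\E[X(x)\mid\eta\cap B_{CL}(x)]$ also differs from $X(x)$ by $\O(\delta+L^{-1})$. Resampling a cube~$Q$ of side~$L$ changes $\int\tilde X\,d\nu$ by $\O(\nu(Q+B_{CL}))$. Since $\sum_Q\nu(Q+B_{CL})^2\leq C\sup_x\nu(B_L(x))$, Proposition~\ref{p.ES} completes the proof.
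\end{proof}

\subsection{The Poincar\'e and Caccioppoli inequalities}

For dyadic~$r$ and $z\in\Zd$, Lemma~\ref{l.avg} with $L=r^{1/2}$ gives $\fint_{B_{4r}(z)}K^{4d}\leq C+\O(r^{-1/2})$. Also $\sup_{B_{4r}(z)}K=\O(r^{1/8})$. Taking the maximum over $|z|\leq(3r)^5$ and using~\eqref{e.minscale}, we find $\X_0=\O(1)$ such that
\begin{equation}\label{e.large}
\fint_{B_r(x)}K^{4d}\leq C\quad\text{and}\quad\sup_{B_r(x)}K\leq r^{\frac14}\qquad\text{whenever }r\geq\X_0\text{ and }|x|\leq r^5.
\end{equation}
We call these balls \emph{large}. Concentric enlargements of a large ball are large. On a large ball, $100\rho\leq r^{1/2}$, and both the number of incident edges and the sum of $K$ over the vertices are at most~$Cr^d$. From now on, $p>2$ is given by $\frac1p=\frac12-\frac1{4d}$, and $p'$ is its conjugate.

\begin{lemma}[Poincar\'e inequality]\label{l.poinc}
Let $B_r(x)$ be large, and let $A$ be this ball or an annulus $B_r(x)\setminus B_{r'}(x)$ with $r/5\leq r'\leq r/2$. Let $A^+:=A+B_{\sqrt r}$ and $A^-:=\{y:B_1(y)\subseteq A\}$. If $k$ is the mean of $[u]$ on a ball of radius $r/10$ contained in~$A$, then
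\begin{equation}\label{e.poinc}
r^{1-\frac d2}\|\nabla[u]\|_{L^1(A)}+\|[u]-k\|_{L^2(A)}+\|K^{\frac12}(u-k)\|_{A^-}\leq Cr\|\nabla u\|_{A^+}.
\end{equation}
\end{lemma}

\begin{proof}
By the Sobolev--Poincar\'e inequality, H\"older's inequality and \eqref{e.local}--\eqref{e.large},
\[
r^{-1}\|[u]-k\|_{\uL^p(A)}\leq C\|\nabla[u]\|_{\uL^{p'}(A)}\leq C\|K\|_{\uL^{4d}(A)}\|Du\|_{\uL^2(A)}\leq Cr^{-\frac d2}\|\nabla u\|_{A^+}.
\]
This bounds the first two terms. For the third, compare $u(y)$ with $[u]$ on $B_1(y)$ by~\eqref{e.local}:
\[
\|K^{\frac12}(u-k)\|_{A^-}^2\leq C\int_AK^2([u]-k)^2+C\int_AK^4(Du)^2.
\]
Use H\"older's inequality in the first integral and $K^4\leq r$ in the second.
\end{proof}

We record two consequences. If $u$ vanishes outside a large ball $B_r(x)$, then $[u]$ vanishes outside $B_{2r}(x)$, and we may take $A=B_{3r}(x)$ and $k=0$:
\begin{equation}\label{e.poinc0}
\|K^{\frac12}u\|\leq Cr\|\nabla u\|.
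\end{equation}
Next, if $A$ is any set such that $B_r(x)$ is large for all $x\in A$, then, for every~$u$,
\begin{equation}\label{e.moll}
\|K^{\frac12}(u-[u]_r)\|_A+r\|\nabla(u-[u]_r)\|_A\leq Cr\|\nabla u\|_{A+B_{4r}}.
\end{equation}
Indeed, \eqref{e.poinc} on $B_{3r}(x)$ gives $|[u]_r-k|+r|\nabla[u]_r|\leq Cr^{1-d/2}\|\nabla u\|_{B_{4r}(x)}$ on $B_{2r}(x)$. So the left side of~\eqref{e.moll}, taken over $B_r(x)$, is at most $Cr\|\nabla u\|_{B_{4r}(x)}$. Sum the squares over a maximal $r$-separated subset of~$A$.

\begin{lemma}[Caccioppoli inequality]\label{l.cacc}
Let $B_r(x)$ be large, let $A\subseteq\Rd$, and suppose that $u=0$ on $B_{1.5r}(x)\setminus A$. Then
\[
\|\nabla u\|_{B_r(x)}\leq\frac Cr\|u\|_{B_{1.5r}(x)\setminus B_{1.1r}(x)}+C\|\cL u\|_{-1,A\cap B_{1.5r}(x)}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the square of a $C/r$-Lipschitz cutoff between $B_{1.2r}(x)$ and $B_{1.4r}(x)$. We have the identity
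\[
\|\nabla(\chi u)\|^2=\cE(u,\chi^2u)+\sum_{\{y,z\}}u(y)u(z)(\chi(y)-\chi(z))^2.
\]
By~\eqref{e.poinc0}, $\|\nabla(\chi^2u)\|\leq C\|\nabla(\chi u)\|$. So the first term on the right is at most $C\|\nabla(\chi u)\|$ times the stated norm of~$\cL u$. In the sum, only edges within the annulus contribute, and $(\chi(y)-\chi(z))^2\leq Cr^{-2}(\chi(y)+\chi(z))$. Since $\sum_{z\sim y}\deg z\leq CK(y)$, Cauchy--Schwarz bounds the sum by $Cr^{-2}\|K^{1/2}\chi u\|$ times the norm of~$u$ on the annulus. Apply~\eqref{e.poinc0} again and divide by $\|\nabla(\chi u)\|$.
\end{proof}

\section{The flux in a ball}\label{s.ball}

This section contains the main argument. Let $L\geq2$. Given~$g$, let $h_g$ be the function on~$\eta_*$ which is harmonic in~$B_L$ and equal to~$g$ outside~$B_L$. Define a number $\Lambda(g)$ and a vector $j(g)$ by
\[
\Lambda(g):=\frac1{|B_L|}\|\nabla h_g\|_{B_L}^2,\qquad
e\cdot j(g):=\frac1{|B_L|}\cE_{B_L}(\ell_e,h_g)=\frac1{|B_L|}\cE_{B_L}(h_{\ell_e},g).
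\]
Thus $j(g)$ is the average flux of~$h_g$, and $4e\cdot j(g)=\Lambda(g+\ell_e)-\Lambda(g-\ell_e)$. If $g$ is $1$-Lipschitz, then $\|\nabla h_g\|_{B_L}^2$ is at most the number of edges incident to~$B_L$. Hence $\Lambda(g)$ and $j(g)$ are~$\O(1)$.

\begin{lemma}[Variance of the energy]\label{l.var}
There is $\gamma(d,\lambda)\in(0,\frac14]$ such that $\var\Lambda(g)\leq CL^{-2\gamma}$ for every $1$-Lipschitz function $g:\Rd\to\R$.
\end{lemma}

\begin{proof}
Write $w:=h_g-g$.

\smallskip
\emph{Step 1. Hole filling.} We claim that there is $\beta(d,\lambda)\in(0,1]$ such that, if $\sqrt L\geq\X_0$, then
\begin{equation}\label{e.hole}
\|\nabla w\|^2\leq CL^d\quad\text{and}\quad\|\nabla w\|^2_{B_{\sqrt L}(x)}\leq CL^{d-\beta}\quad\text{for all }x\in B_{2L}.
\end{equation}
The first bound holds because $\|\nabla w\|\leq\|\nabla g\|_{B_L}$. Let $I(r):=\|\nabla w\|^2_{B_r(x)}$ and $r\in[\sqrt L,L]$. Let $k$ be the mean of $[w]$ on $B_{r/2}(x+4re)$, where $e$ is a unit vector with $x=|x|e$. Either $B_{2r}(x)\subseteq B_L$, or $[w]$ vanishes on that ball and $k=0$. In both cases Lemma~\ref{l.cacc} applies to $w-k$ with $A=B_L$, and its last term is at most $C\|\nabla g\|_{B_{2r}(x)}\leq Cr^{d/2}$. Combining it with Lemma~\ref{l.poinc} on $B_{5r}(x)\setminus B_{1.05r}(x)$ gives
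\[
I(r)\leq C\bigl(I(6r)-I(r)\bigr)+Cr^d.
\]
Hence $I(r)\leq\vartheta I(6r)+Cr^d$ for some $\vartheta\in[\frac12,1)$. Iterating $n$ times, where $6^n$ is comparable to~$\sqrt L$, gives $I(\sqrt L)\leq C\vartheta^nL^d$, which is~\eqref{e.hole}.

\smallskip
\emph{Step 2. Resampling.} Let $\Lambda_z$ be the value of $\Lambda=\Lambda(g)$ after $Q_1(z)$ is resampled, and write $\tau=\tau_z$. We bound $\Lambda_z$ by the energy of $g+\hat w1_{B_L}$. This function agrees with~$h_g$ on the edges common to both clusters. There are at most $C\tau^{2d}$ other edges, each with an endpoint in~$B_\tau(z)$. Along them the increment of $\hat w1_{B_L}$ is at most $C\tau^{d/2}\|\nabla w\|_{B_{7\tau}(z)}$. If $B_{2\tau}(z)\subseteq B_L$, this is Lemma~\ref{l.rho}(c). Otherwise $w\circ\pi$ vanishes somewhere in $B_{5\tau}(z)$, so the same lemma bounds $|w\circ\pi|$ itself on this ball. Therefore
\[
\Lambda_z-\Lambda\leq CL^{-d}\tau^{3d}\bigl(1+\|\nabla w\|^2_{B_{7\tau}(z)}\bigr).
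\]
Let $\bar\tau:=\max_{z\in B_{2L}}\tau_z=\O(\log^CL)$. On the event $\{\X_0\vee7\bar\tau\leq\sqrt L\}$, \eqref{e.hole} gives
\[
\sum_{z\in B_{2L}}(\Lambda_z-\Lambda)_+^2\leq C\bar\tau^{6d}L^{-d-\beta}\sum_{z\in B_{2L}}\bigl(1+\|\nabla w\|^2_{B_{7\bar\tau}(z)}\bigr)\leq C\bar\tau^{7d}L^{-\beta}.
\]
The complementary event has probability smaller than any power of~$L$. For $z\notin B_{2L}$ we have $\Lambda_z=\Lambda$ unless $\tau_z\geq|z|/4$. Since $\Lambda_z,\Lambda=\O(1)$, it follows that $\sum_z\E(\Lambda_z-\Lambda)_+^2\leq CL^{-\beta/2}$. By exchangeability, $\E(\Lambda_z-\Lambda)^2=2\E(\Lambda_z-\Lambda)_+^2$. Proposition~\ref{p.ES} now gives the lemma with $\gamma=\beta/4$.
\end{proof}

\begin{lemma}[Mean of the flux]\label{l.mean}
For $L\geq C$ there is $a_L\in[c,C]$ such that, for every $1$-Lipschitz function $g:\Rd\to\R$,
\[
\Bigl|\E\,j(g)-a_L\fint_{B_L}\nabla g\Bigr|\leq CL^{-\frac12}.
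\]
\end{lemma}

\begin{proof}
Let $h=(h_1,\dots,h_d)$ be the harmonic extension of the identity map of~$\Rd$. Summation by parts gives
\begin{equation}\label{e.shell}
j(g)=\sum_{y\in\eta_*\cap B_{L+1}\setminus B_L}g(y)\nu(y),\qquad\nu(y):=\frac1{|B_L|}\sum_{z\sim y,\ z\in B_L}(h(y)-h(z)).
\end{equation}
The expected number of edges crossing $\partial B_L$ is at most $CL^{d-1}$. By Cauchy--Schwarz, $\E\sum_y|\nu(y)|\leq CL^{-1/2}$. So, up to an error $CL^{-1/2}$, the vector $\E\,j(g)$ equals $\E\sum_yg(Ly/|y|)\nu(y)$.

The latter is the integral of~$g$ against a finite $\Rd$-valued measure on~$\partial B_L$. This measure is equivariant under the orthogonal group, because the law of~$\eta$ is invariant. Hence it has an equivariant density with respect to surface measure, and the density at~$y$ is fixed by all orthogonal maps fixing~$y$. It is thus a constant multiple of the normal vector. The divergence theorem gives the estimate, for some $a_L\in\R$.

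Taking $g=\ell_{e_1}$ shows that $|a_L-\E\Lambda(\ell_{e_1})|\leq CL^{-1/2}$, so $a_L\leq C$. For the lower bound, suppose $\sqrt L\geq\X_0$. On $\partial B_{L+\sqrt L}$ we have $|[h_1]-\ell_{e_1}|\leq\sqrt L$. By~\eqref{e.poinc},
\[
cL^d\leq\int_{B_{L+\sqrt L}}\partial_1[h_1]\leq CL^{\frac d2}\|\nabla h_1\|_{B_{L+3\sqrt L}}\leq CL^d\bigl(\Lambda(\ell_{e_1})+L^{-\frac12}\bigr)^{\frac12}.
\]
In the last step we covered $B_{L+3\sqrt L}\setminus B_L$ by large balls of radius~$\sqrt L$. Thus, for $L\geq C$, we have $\Lambda(\ell_{e_1})\geq c$ with probability at least~$\frac12$.
\end{proof}

We now pass from fixed boundary data to arbitrary solutions, and conclude that coarsenings of harmonic functions are nearly harmonic in the sense of distributions. Averaging over the center of the ball makes the tail exponent of the minimal scale independent of~$\lambda$.

\begin{proposition}\label{p.weyl}
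There exist $\alpha(d,\lambda)>0$ and $\X_1=\O(1)$ such that, for every dyadic $R\geq\X_1$, every $u:\eta_*\to\R$ and every $\psi\in C_c^\infty(B_{R/2})$ with $|\nabla^2\psi|\leq1/R$,
\[
R^{-\frac d2}\Bigl|\int\nabla\psi\cdot\nabla[u]\Bigr|\leq CR^{-\alpha}\|\nabla u\|_{B_R}+C\|\cL u\|_{-1,B_R}.
\]
\end{proposition}

\begin{proof}
Set $L:=\sqrt R$, $\delta:=L^{-\gamma/(d+2)}$ and $r:=\delta L\geq\sqrt L$. We require $\X_1\geq C\X_0^4$, so that all balls of radius at least~$\sqrt L$ centered in~$B_R$ are large. The harmonic replacement of~$u$ in~$B_R$ has smaller energy, and differs from~$u$ by a function~$\xi$ with $\|\nabla\xi\|=\|\cL u\|_{-1,B_R}$. By~\eqref{e.poinc} and $|\nabla\psi|\leq1$, we may therefore assume that $\cL u=0$ in~$B_R$.

\smallskip
\emph{Step 1. The minimal scale.} Let $j_x$ be the analogue of~$j$ for $B_L(x)$, and put
\[
\Theta_x(g):=j_x(g)-a_L\fint_{B_L(x)}\nabla g,\qquad
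X(x):=\fint_{B_{2L}(x)}\bigl|\Theta_x\bigl(r^{d+1}\Psi_r(\cdot-y)\bigr)\bigr|^2\,dy.
\]
The functions $r^{d+1}\Psi_r(\cdot-y)$ are $C$-Lipschitz. Thus $X(x)=\O(1)$, and $\E X(x)\leq CL^{-2\gamma}$ by Lemmas~\ref{l.var} and~\ref{l.mean}. As $X(x)$ is $L$-local at~$x$, Lemma~\ref{l.avg} gives $\fint_{B_R}X\leq CL^{-2\gamma}+\O(L^{-1})$. Since $2\gamma\leq\frac12$, \eqref{e.minscale} provides $\X_1=\O(1)$ such that
\begin{equation}\label{e.X}
\fint_{B_R}X\leq CL^{-2\gamma}\qquad\text{for all dyadic }R\geq\X_1.
\end{equation}

\emph{Step 2. Flux and gradient.} Let $x\in B_{R/2}$ and let $k$ be as in Lemma~\ref{l.poinc} for $B_{2L}(x)$. On $B_{L+1}(x)$ we have $[u]_r-k=\int_{B_{2L}(x)}([u](y)-k)\Psi_r(\cdot-y)\,dy$. Since $\Theta_x$ is linear and vanishes on constants, Cauchy--Schwarz and~\eqref{e.poinc} give
\[
|\Theta_x([u]_r)|\leq C\delta^{-d-1}X(x)^{\frac12}L^{-\frac d2}\|\nabla u\|_{B_{3L}(x)}.
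\]
Let $\zeta$ be a $1/r$-Lipschitz cutoff equal to~$1$ within distance~$r$ of $\partial B_L(x)$, and to~$0$ beyond distance~$2r$. By~\eqref{e.shell} and~\eqref{e.moll},
\[
|j_x(u-[u]_r)|=|j_x(\zeta(u-[u]_r))|\leq CL^{-\frac d2}\|\nabla(\zeta(u-[u]_r))\|\leq CL^{-\frac d2}\|\nabla u\|_{\partial B_L(x)+B_{6r}}.
\]
A given vertex lies in $B_{3L}(x)$ for a set of~$x$ of volume $CL^d$, and in $\partial B_L(x)+B_{6r}$ for a set of volume $C\delta L^d$. Integrating the last two displays, and using~\eqref{e.X} and $\delta^{-d-1}L^{-\gamma}=\delta$, we obtain
\begin{equation}\label{e.fluxgrad}
\int_{B_{R/2}}\Bigl|j_x(u)-a_L\fint_{B_L(x)}\nabla[u]_r\Bigr|\,dx\leq C\delta^{\frac12}R^{\frac d2}\|\nabla u\|_{B_R}.
\end{equation}

\emph{Step 3. The flux is divergence free.} Since $u$ is its own harmonic extension in each $B_L(x)$,
\[
\int j_x(u)\cdot\nabla\psi(x)\,dx=\sum_{\{y,z\}}(u(z)-u(y))\,\frac1{|B_L|}\int_{B_L(y)\cup B_L(z)}(z-y)\cdot\nabla\psi.
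\]
The normalized integral differs from $\psi(z)-\psi(y)$ by at most $C(L^{-1}+L/R)=CL^{-1}$, and $\cE(u,\psi)=0$. So the left side is bounded by $CL^{-1}R^{d/2}\|\nabla u\|_{B_R}$. On the other hand, moving both convolutions onto~$\nabla\psi$ and using~\eqref{e.poinc} shows that $\int\nabla\psi(x)\cdot\fint_{B_L(x)}\nabla[u]_r\,dx$ equals $\int\nabla\psi\cdot\nabla[u]$ up to an error of the same size. Since $a_L\geq c$, the proposition follows from~\eqref{e.fluxgrad}, with $R^{-\alpha}=\delta^{1/2}$.
\end{proof}

\section{Large-scale regularity}\label{s.reg}

The radial mollifications of a harmonic function on~$\Rd$ all coincide. Proposition~\ref{p.weyl} says that those of~$[u]$ nearly do, with errors that can be summed.

\begin{proof}[Proof of Theorem~\ref{t.reg}]
Write $E(t):=t^{-d/2}\|\nabla u\|_{B_t}$ and $G(t):=t^{-d/2}\|\cL u\|_{-1,B_t}$. Let $\delta\in(0,\frac18]$ and $\X:=C_*\X_1$, where first $\delta$ and then $C_*$ will be chosen depending on $(d,\lambda)$. In Steps~1 and~2, the scales $t,t',T\geq\X$ are dyadic.

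\smallskip
\emph{Step 1.} The function $\Psi-\Psi_2$ is radial and has mean zero. By Newton's theorem it is the Laplacian of a function in $C_c^\infty(B_2)$. After rescaling, each component of $\nabla([u]_{\delta t}-[u]_{2\delta t})(x)$ takes the form $\int\nabla\psi\cdot\nabla[u]$, with $\psi\in C_c^\infty(B_{2\delta t}(x))$ and $|\nabla^2\psi|\leq C(\delta t)^{-d-1}$. Proposition~\ref{p.weyl} gives
\begin{equation}\label{e.mvp}
\sup_{B_{t/4}}\bigl|\nabla[u]_{\delta t}-\nabla[u]_{2\delta t}\bigr|\leq C_\delta\bigl(t^{-\alpha}E(t)+G(t)\bigr).
\end{equation}
Also, by~\eqref{e.poinc},
\begin{equation}\label{e.top}
\sup_{B_{T/4}}\bigl(|\nabla[u]_{\delta T}|+T|\nabla^2[u]_{\delta T}|\bigr)\leq C_\delta E(T).
\end{equation}

\emph{Step 2.} If $C_*$ is large, the balls $B_{\delta t}(x)$ with $|x|\leq t$ are large. Apply Lemma~\ref{l.cacc} to $u-[u]_{\delta t}(0)$, and then~\eqref{e.moll}:
\[
E(t/8)\leq C\delta E(t)+C\sup_{B_{t/4}}|\nabla[u]_{\delta t}|+CG(t).
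\]
Here $C$ does not depend on~$\delta$. Summing~\eqref{e.mvp} from~$t$ up to $T\geq t$ yields
\begin{equation}\label{e.tele}
E(t/8)\leq C\delta E(t)+C_\delta\sum_{t\leq t'\leq T}(t')^{-\alpha}E(t')+C\sup_{B_{t/4}}|\nabla[u]_{\delta T}|+C_\delta\sum_{t\leq t'\leq T}G(t').
\end{equation}
Choose $\delta$ and then $C_*$ so that the first two terms on the right add up to at most $\frac12\max_{t\leq t'\leq T}E(t')$. Use~\eqref{e.top}, and the trivial bound $E(t)\leq CE(T)$ for $T/8\leq t\leq T$. After absorption we get, for $\X\leq r\leq T$,
\[
\max_{r\leq t\leq T}E(t)\leq CE(T)+C\sum_{r\leq t\leq T}G(t).
\]

\emph{Step 3.} Both $t^{d/2}E(t)$ and $t^{d/2}G(t)$ are nondecreasing. Taking $T\in(R/4,R/2]$, we deduce that, for all real $\X\leq r\leq R$,
\begin{equation}\label{e.lip}
\sup_{t\in[r,R]}E(t)\leq CE(R)+C\int_r^RG(t)\,\frac{dt}t.
\end{equation}
(If $T<r$, this is trivial.) Finally, apply~\eqref{e.lip} with $R/2$ in place of~$R$. Bound $E(R/2)$ by Lemma~\ref{l.cacc}, applied to $u-k$, and note that $G(3R/4)\leq C\int_{3R/4}^{4R/5}G(t)\,dt/t$.
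\end{proof}

\begin{corollary}[Liouville property]\label{c.liou}
Almost surely, every solution of $\cL u=0$ on~$\eta_*$ with $\sup_{t\geq1}t^{-d/2}\|\nabla u\|_{B_t}<\infty$ and $\lim_{T\to\infty}\nabla[u]_T(0)=0$ is constant.
\end{corollary}

\begin{proof}
Let $M$ be the supremum of $E(t)$ over dyadic $t\geq\X$. By~\eqref{e.top}, the third term on the right of~\eqref{e.tele} tends to zero as $T\to\infty$. Hence $M\leq M/2$.
\end{proof}

\begin{remark}\label{r.component}
The proof uses $u$ and $f$ only in $B_{4R/5}$. For $t\geq\X$, the proof of Lemma~\ref{l.rho} connects all of $\eta_*\cap B_{t-\sqrt t}$ inside~$B_t$. By~\eqref{e.large} and Lemma~\ref{l.rho}(a), these points outnumber the remaining ones, so they lie in the largest component of $\eta_*\cap B_t$. The theorem therefore also holds when the norms are taken over these components, as in~\cite{AV}.
\end{remark}

\section{Estimates on the correctors}\label{s.corr}

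We begin with the classical construction of correctors by orthogonal projection. Let $\mathcal H$ be the Hilbert space of translation-covariant antisymmetric functions on the oriented edges of~$\eta_*$. The squared norm is the expected sum of squares per unit volume, each edge being counted once. Let $\mathcal H_0$ be the closure of the gradients of bounded covariant functions~$\xi$ on~$\eta_*$. Elements of~$\mathcal H_0$ sum to zero around cycles. So there is a function~$\phi_e$, unique up to a constant, whose gradient is the projection of $-\nabla\ell_e$ onto~$\mathcal H_0$. Put $P_e:=\ell_e+\phi_e$. By stationarity, orthogonality to~$\mathcal H_0$ means that $\E\sum_{y\in\eta_*\cap Q_1(0)}\xi(y)\cL P_e(y)=0$ for all~$\xi$. Hence $\cL P_e=0$.

By~\eqref{e.poinc} and the ergodic theorem, the map $\nabla\xi\mapsto\E\nabla[\xi](0)$ is continuous on~$\mathcal H_0$. It vanishes for bounded covariant~$\xi$, so $\E\nabla[\phi_e]=0$. Since $[\ell_e]-\ell_e$ is stationary, $\E\nabla[P_e]=e$. The ergodic theorem now gives $\nabla[P_e]_T(0)\to e$ and $\limsup_{R\to\infty}R^{-d/2}\|\nabla P_e\|_{B_R}\leq C$ for $|e|=1$. Let $\X(x)$ be the minimal scale of the cloud $\eta-x$. Sending $R\to\infty$ in~\eqref{e.lip}, we find
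\begin{equation}\label{e.P}
\|\nabla P_e\|_{B_t(x)}\leq C(t+\X(x))^{\frac d2}\quad\text{for all }t>0;\qquad\text{in particular }DP_e(x)=\O(1).
\end{equation}

For Section~\ref{s.hom} we also need the flux and the mass of the cluster as fields on~$\Rd$. For an edge $\{y,z\}$, let $\Psi_{yz}(x):=\int_0^1\Psi(x-y-t(z-y))\,dt$. This is a probability density supported in $B_2(y)\cap B_2(z)$. Define
\[
Ju:=\sum_{\{y,z\}}(u(z)-u(y))(z-y)\Psi_{yz},\qquad\mathfrak m:=\sum_{y\in\eta_*}\Psi(\cdot-y).
\]
Then $|Ju|\leq CKDu$, and $\int Ju\cdot\nabla\psi=\cE(u,\Psi*\psi)$ for $\psi\in C_c^\infty(\Rd)$. In particular $JP_e$ is divergence free. By rotation invariance, $e'\cdot\E JP_e=\langle\nabla P_e,\nabla P_{e'}\rangle_{\mathcal H}=\bar a\,e\cdot e'$ for a scalar~$\bar a$. It is positive because $P_e$ is not constant. We set
\[
\theta:=\E\,\mathfrak m>0,\qquad\ahom:=\bar a/\theta,\qquad
\mu(t):=\begin{cases}\log^{1/2}(2+t)&\text{if }d=2,\\1&\text{if }d\geq3.\end{cases}
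\]

\begin{proposition}\label{p.clt}
Let $|e|=1$ and let $F$ be a component of $\nabla[\phi_e]$, $JP_e-\bar ae$ or $\mathfrak m-\theta$. If $1\leq r\leq R$ and $g\in C^1_c(B_R)$ satisfies $|\nabla g(x)|\leq(r+|x|)^{-d}$, then
\[
\int gF=\O\bigl(r^{1-\frac d2}\mu(R/r)\bigr).
\]
\end{proposition}

\begin{proof}
Let $\omega(x):=(r+|x|)^{1-d}(1+|x|/R)^{-1}$ and $\Sigma^2:=\sum_{z\in\Zd}\omega(z)^2$. Then
\[
|g|+(r+|x|)|\nabla g|\leq C\omega,\qquad\omega(x)\leq(1+|x-z|)^d\omega(z),\qquad\Sigma\leq Cr^{1-\frac d2}\mu(R/r).
\]
Since $\E F=0$, it suffices to show that the fluctuations are $\O(\Sigma)$. Resampling $Q_1(z)$ changes $\mathfrak m$ and $\nabla[\ell_e]$ only in $B_{4\tau_z}(z)$, so it changes their integrals against~$g$ by $\O(\omega(z))$. Proposition~\ref{p.ES} settles these two fields. It remains to treat
\[
Z:=\int\g\cdot\cA P,\qquad\text{where }P=P_e,\quad\g=ge_i,\quad\text{and }\cA u=\nabla[u]\text{ or }\cA u=Ju.
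\]
Let $\mathcal D$ be the completion of the finitely supported functions in the norm $\|\nabla\cdot\|$, regarded as a space of functions modulo constants. By $|\cA u|\leq CKDu$ and~\eqref{e.fubini}, there is $v\in\mathcal D$ with
\[
\cE(v,\xi)=\int\g\cdot\cA\xi\quad\text{for all }\xi\in\mathcal D,\qquad\|\nabla v\|\leq C\|K\omega\|_{L^2(\Rd)}=\O(\Sigma).
\]
Below, $(Y_z)_{z\in\Zd}$ denotes a stationary family with $Y_z=\O(1)$, which may change from line to line.

\smallskip
\emph{Step 1. Resampling.} Resample $Q_1(z)$, and let $\hat P$ be the transplant of~$P'$ to~$\eta_*$. For finitely supported~$\xi$ we have $\cE'(P',\hat\xi)=0$. The common edges cancel in $\cE(\hat P,\xi)-\cE'(P',\hat\xi)$, so Lemma~\ref{l.resample} and~\eqref{e.P} give $|\cE(\hat P,\xi)|\leq Y_zD\xi(z)$. Hence there is $w\in\mathcal D$ such that $\hat P+w$ is harmonic on~$\eta_*$ and
\[
|\cE(w,\xi)|\leq Y_zD\xi(z)\qquad\text{for all }\xi\in\mathcal D.
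\]
The coarsenings of $\hat P$ and $P'$ agree outside a bounded set, and $\nabla[w]_T(0)\to0$ by~\eqref{e.poinc}. By Corollary~\ref{c.liou}, $P-\hat P-w$ is constant. Therefore
\[
Z-Z'=\cE(v,w)+\int\g\cdot(\cA\hat P-\cA'P').
\]
The last integrand is supported in $B_{4\tau_z}(z)$, where it is controlled by~\eqref{e.P} and Lemma~\ref{l.resample}. We conclude that
\begin{equation}\label{e.sens}
|Z-Z'|\leq Y_z\bigl(Dv(z)+\omega(z)\bigr).
\end{equation}

\emph{Step 2. Regularity of~$v$.} Let $t_z:=(r+|z|)/4$. We claim that
\begin{equation}\label{e.Dv}
Dv(z)^2\leq C\X(z)^{d+1}\bigl(t_z^{-d}\|\nabla v\|^2_{B_{t_z}(z)}+\omega(z)^2+t_z^{-d-1}\|\nabla v\|^2\bigr).
\end{equation}
If $t_z<\X(z)$, the last term suffices. Otherwise, let $\tilde v:=v$ if $\cA=\nabla[\cdot]$, and $\tilde v:=v-\ell_{\g(z)}$ if $\cA=J$. For finitely supported~$\xi$ we have $\int\nabla[\xi]=0$ and $\int\g(z)\cdot J\xi=\cE(\ell_{\g(z)},\xi)$. So in both cases
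\[
\cE(\tilde v,\xi)=\int(\g-\g(z))\cdot\cA\xi.
\]
If $\xi$ is supported in $B_t(z)$ and $\X(z)\leq t\leq t_z$, then $\cA\xi$ is supported in $B_{2t}(z)$, where $|\g-\g(z)|\leq C\omega(z)t/t_z$. By~\eqref{e.fubini} and~\eqref{e.large}, $t^{-d/2}\|\cL\tilde v\|_{-1,B_t(z)}\leq C\omega(z)t/t_z$. Since $Dv(z)\leq\|\nabla v\|_{B_{\X(z)}(z)}$, the claim follows from~\eqref{e.lip}, applied to~$\tilde v$ around~$z$.

\smallskip
\emph{Step 3. Summation.} Insert~\eqref{e.Dv} into the square of~\eqref{e.sens} and sum over~$z$. The last two terms of~\eqref{e.Dv} contribute $\O(\Sigma^2)$. For the first, note that $y\in B_{t_z}(z)$ implies $3t_z\leq r+|y|\leq5t_z$. Exchanging the sums gives
\[
\sum_zY_z\,t_z^{-d}\|\nabla v\|^2_{B_{t_z}(z)}\leq C\|\nabla v\|^2\,\sup_{n\geq1}n^{-d}\sum_{|z|\leq n}Y_z.
\]
The supremum is $\O(1)$ by the maximal ergodic theorem, whose constant is bounded for moments of order at least two. Thus $\sum_z(Z-Z')^2=\O(\Sigma^2)$, and Proposition~\ref{p.ES} completes the proof.
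\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.corr}]
The first estimate is Proposition~\ref{p.clt} with $g=cr^{1-d}\Phi(\cdot/r)$ and $R=Cr$. For the second, let $\chi\in C_c^\infty(B_2)$ equal~$1$ on~$B_1$, and set $F_\eps:=\chi\,(\nabla[\phi_e])(\cdot/\eps)$. For $t\leq1$, the function $\Psi_t*F_\eps$ is supported in~$B_3$. At each point it is $\O(1)$ by~\eqref{e.P}, and for $t\geq\eps$ it is $\O((\eps/t)^{d/2})$ by Proposition~\ref{p.clt} and stationarity. The Fourier transform of~$\Psi$ is bounded below near the origin, so Plancherel's theorem gives
\[
\|F_\eps\|^2_{H^{-\mathfrak s}(\Rd)}\leq C\int_0^1t^{2\mathfrak s}\|\Psi_t*F_\eps\|^2_{L^2(\Rd)}\frac{dt}t=\O\Bigl(\eps^{2\mathfrak s}+\eps^d\int_\eps^1t^{2\mathfrak s-d}\frac{dt}t\Bigr).
\]
Evaluating the integral and restricting to~$B_1$ gives the three cases.
\end{proof}

\begin{remark}\label{r.coarse}
The fluctuation bound used three properties of the coarsening: it satisfies~\eqref{e.local}, resampling changes it only within distance~$\O(1)$, and $\int\nabla[\xi]=0$ for finitely supported~$\xi$. After enlarging~$\rho$, these also hold for the averages $[u]^\sharp$ over the cells of a locally determined triadic partition, as in~\cite{AV}. That coarsening is not stationary, but its mean is negligible. Indeed, $\E([\phi_e]^\sharp-[\phi_e])$ is bounded, and is $3^n\Zd$-periodic up to an error stretched exponentially small in~$3^n$. Taking $3^n$ comparable to~$\sqrt r$ shows that its integral against $\nabla(\Phi(\cdot/r))$ decays faster than any power of~$r$.
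\end{remark}

\section{Convergence rate for the Dirichlet problem}\label{s.hom}

In this section constants may depend on~$U_0$, repeated indices are summed, and $\mu:=\mu(R)$. We write $\phi_i,P_i$ for $\phi_{e_i},P_{e_i}$, normalized by $[\phi_i]_R(0)=0$. The letter~$F$ runs over the fields of Proposition~\ref{p.clt} with $e\in\{e_1,\dots,e_d\}$. We assume $R\geq C$ until the last paragraph.

\subsection{Potentials}

Let $\Gamma_r$ be the radial vector field supported in~$B_r$ with $\nabla\cdot\Gamma_r=\delta_0-\Psi_r$. It satisfies $|\Gamma_r(x)|\leq C|x|^{1-d}$, and
\begin{equation}\label{e.pot}
F=\nabla\cdot(\Gamma_R*F)+\Psi_R*F,\qquad[\phi_i]=\Gamma_{R,j}*\partial_j[\phi_i]+[\phi_i]_R.
\end{equation}
For $1\leq r\leq R$, the field $\Gamma_R-\Gamma_r$ is smooth and its gradient is at most $C(r+|x|)^{-d}$. By Proposition~\ref{p.clt}, at each point of $B_{CR}$,
\begin{equation}\label{e.potbound}
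(\Gamma_R-\Gamma_r)*F=\O\bigl(r^{1-\frac d2}\mu(R/r)\bigr),\qquad R|\Psi_R*F|+|[\phi_i]_R|=\O\bigl(R^{1-\frac d2}\bigr).
\end{equation}
Taking $r=1$ gives $\Gamma_R*F=\O(\mu)$. We collect all the randomness in the field
\[
W:=K\Bigl(1+\sum_iDP_i\Bigr)+\frac1\mu\Bigl(\sum_F\bigl(|\Gamma_R*F|+R|\Psi_R*F|\bigr)+\sum_i|[\phi_i]_R|\Bigr)=\O(1).
\]
By~\eqref{e.local} and~\eqref{e.pot}, for every vertex $y\in B_2(x)$,
\begin{equation}\label{e.phiW}
|[\phi_i](x)|\leq\mu W(x),\qquad|\nabla[\phi_i](x)|+|\phi_i(y)-[\phi_i](x)|\leq CW(x)^2.
\end{equation}
Let $S:=\{x\in U:\dist(x,\partial U)<\mu+20\}$ and $\mathcal W:=\|W\|_{\uL^{20d}(U)}+\|W\|_{\uL^{20d}(S)}$. Clearly $\mathcal W=\O(1)$. The next lemma is needed only to make the constant in Theorem~\ref{t.hom} deterministic.

\begin{lemma}\label{l.W}
We have $\mathcal W\leq C+\O(R^{-1/6})$ if $d\geq3$, and $\mathcal W\leq C+\O(\mu^{-1/2})$ if $d=2$.
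\end{lemma}

\begin{proof}
Let $x\in U$ and $2\leq2r\leq L\leq R$. Let $h_i$ be the harmonic extension of $\ell_{e_i}$ into $B_L(x)$. Apply \eqref{e.pot} and~\eqref{e.potbound}, with $L$ in place of~$R$, at the lattice points of $B_{2L}(x)$. Together with~\eqref{e.local}, they show that the oscillation of $\phi_i$ on $\eta_*\cap B_{L+1}(x)$ is $\O(\log^CL)$. By the maximum principle, the same holds for $P_i-h_i$. Theorem~\ref{t.reg} then gives
\[
D(P_i-h_i)(y)=\O(L^{-1}\log^CL)\qquad\text{for }y\in B_{L/2}(x).
\]
Here the event $\{\X(y)+7\rho(y)>L/4\}$ is handled by the trivial bound $\O(L^{d/2})$.

In the definition of $W(x)$, replace $\Gamma_R$ by~$\Gamma_r$, drop the terms $R|\Psi_R*F|$ and $|[\phi_i]_R|$, and replace $P_i,\phi_i$ by $h_i,h_i-\ell_{e_i}$. The result is $L$-local at~$x$. By~\eqref{e.potbound} and $\|\Gamma_r\|_{L^1}\leq Cr$, it differs from $W(x)$ by $\O(\delta)$, where
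\[
\delta:=rL^{-1}\log^CL+r^{1-\frac d2}\mu(R/r)/\mu.
\]
Provided $\delta\leq C$, Lemma~\ref{l.avg} applied to $W^{20d}$ gives $\mathcal W\leq C+\O(\delta+(L/R)^{1/2})$. Take $(r,L)=(R^{1/3},R^{2/3})$ if $d\geq3$, and $(r,L)=(Re^{-2\mu},Re^{-\mu})$ if $d=2$.
\end{proof}

\subsection{The two-scale expansion}

The rest of the argument is deterministic. We write $X\lesssim Y$ for $X\leq C\mathcal W^{C(d)}Y$.

Let $\zeta$ be a $1/\mu$-Lipschitz cutoff which vanishes within distance~$6$ of $\Rd\setminus U$ and equals~$1$ beyond distance $6+\mu$. Given $\bar v\in H^2(U)\cap H^1_0(U)$ with $\|\Delta\bar v\|_{\uL^2(U)}\leq C$, define
\[
b:=\Psi*(\zeta\nabla\bar v),\qquad\tilde b:=\Psi*b,\qquad\tilde v:=\Psi*\Psi*(\zeta\bar v),\qquad\cT\bar v:=\tilde v+\tilde b_i\phi_i.
\]
These functions vanish within distance~$4$ of $\Rd\setminus U$. To measure the errors, let $\kappa(x):=|x|^{1-d}1_{B_5}(x)$, extend functions on~$U$ by zero, and set
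\begin{gather*}
M:=\kappa*|\nabla\bar v|,\qquad N_1:=\mu\,\kappa*|\nabla^2\bar v|+\mu R^{-1}M,\\
N_2:=(\delta_0+\kappa)*\Bigl(1_{\{\zeta<1\}}\bigl(|\nabla\bar v|+\mu^{-1}|\bar v|\bigr)\Bigr),\qquad N:=N_1+N_2.
\end{gather*}
In $U$, the function $N_2$ vanishes outside~$S$. For almost every $x\in U$,
\begin{equation}\label{e.N}
\begin{gathered}
\mu|\nabla b(x)|+|b(x)-\nabla\bar v(x)|+\sup_{B_2(x)}\bigl(\mu|\nabla\tilde b|+|\nabla\tilde v-\tilde b|\bigr)\leq CN(x),\\
|b(x)|+\sup_{B_2(x)}|\tilde b|\leq CM(x).
\end{gathered}
\end{equation}
Here we used the elementary bound $|\Psi*h-h|\leq C\kappa*|\nabla h|$.

Since $U_0$ is convex or $C^{1,1}$, we have $\|\nabla^2\bar v\|_{\uL^2(U)}\leq C$; see~\cite{Grisvard}. By Sobolev's inequality, $\|\nabla\bar v\|_{\uL^{2p-2}(U)}\leq CR$. For a boundary strip~$S'$ of width $C\mu$, apply the trace inequality $\int_{S'}|h|\leq C\mu\int_U(|\nabla h|+R^{-1}|h|)$ to $h=|\nabla\bar v|^p$. This gives $\|\nabla\bar v\|_{\uL^p(S')}\leq CR$, and Poincar\'e's inequality in the strip gives $\|\bar v\|_{\uL^p(S)}\leq C\mu R$. As $\kappa\in L^q$ for $q<\frac d{d-1}$, Young's inequality yields
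\begin{equation}\label{e.norms}
\begin{gathered}
\|N_1\|_{\uL^2(U)}+R^{-\frac14}\|N_1\|_{\uL^p(U)}\leq C\mu,\\
\|N_2\|_{\uL^p(S)}+\|M\|_{\uL^p(S)}+\|M\|_{\uL^p(U)}\leq CR.
\end{gathered}
\end{equation}
Since $|S|\leq C\mu R^{-1}|U|$, H\"older's inequality gives
\begin{equation}\label{e.WN}
\|W^5N\|_{\uL^2(U)}\lesssim(\mu R)^{\frac12}.
\end{equation}

A \emph{test pair} consists of a function $\xi$ on~$\eta_*$ vanishing outside~$V$ and a Lipschitz function $\xi^\circ$ on~$\Rd$ vanishing outside~$U$. We associate with it the function
\[
H(x):=|\nabla\xi^\circ(x)|+\max_{y\in\eta_*\cap B_2(x)}|\xi(y)-\xi^\circ(x)|,
\]
where an empty maximum is zero.

\begin{lemma}\label{l.twoscale}
For every test pair, and every $f$ with $\|f\|_{L^\infty}+R\Lip f\leq1$,
\begin{align}
\Bigl|\cE(\cT\bar v,\xi)-\bar a\int_U\nabla\bar v\cdot\nabla\xi^\circ\Bigr|&\leq C\int_UW^3NH,\label{e.cons}\\
\Bigl|\sum_yf(y)\xi(y)-\theta\int_Uf\xi^\circ\Bigr|&\lesssim\mu|U|\,\|H\|_{\uL^2(U)}.\label{e.mass}
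\end{align}
\end{lemma}

\begin{proof}
On an edge $\{y,z\}$, write $\dd u:=u(z)-u(y)$ and $\langle u\rangle:=\frac12(u(y)+u(z))$. Then
\[
\dd\cT\bar v=\langle\tilde b_i\rangle\,\dd P_i+\langle\phi_i\rangle\,\dd\tilde b_i+\bigl(\dd\tilde v-\langle\tilde b\rangle\cdot(z-y)\bigr).
\]
For $x$ in the support of $\Psi_{yz}$, the last two terms are at most $CW(x)^2N(x)$ by~\eqref{e.phiW} and~\eqref{e.N}, and $|\dd\xi|\leq2H(x)$. Average these bounds against $\Psi_{yz}$, and use $\sum\Psi_{yz}\leq CW$. Up to the error allowed in~\eqref{e.cons}, we find that $\cE(\cT\bar v,\xi)$ equals
\[
\sum_{\{y,z\}}\langle\tilde b_i\rangle\,\dd P_i\,\dd\xi=-\sum_{\{y,z\}}\langle\xi\rangle\,\dd P_i\,\dd\tilde b_i=-\sum_{\{y,z\}}\langle\xi\rangle\,\dd P_i\int\Psi_{yz}\,(z-y)\cdot\nabla b_i.
\]
The first equality is $\cE(P_i,\tilde b_i\xi)=0$. Replacing $\langle\xi\rangle$ by $\xi^\circ$ inside the integral costs at most $C\int_UWNH$, and leaves $-\int\xi^\circ\nabla b_i\cdot JP_i$.

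Let $q_i:=JP_i-\bar ae_i$ and $\sigma_{ijk}:=\Gamma_{R,k}*q_{ij}-\Gamma_{R,j}*q_{ik}$. Since $q_i$ is divergence free, \eqref{e.pot} gives $q_{ij}=\partial_k\sigma_{ijk}+\Psi_R*q_{ij}$. Integrating by parts and using the antisymmetry of $\sigma_{ijk}$ in $j,k$, we get
\[
-\int\xi^\circ\nabla b_i\cdot JP_i=\bar a\int b\cdot\nabla\xi^\circ+\int b_i\,(\Psi_R*q_i)\cdot\nabla\xi^\circ+\int\sigma_{ijk}\,\partial_jb_i\,\partial_k\xi^\circ.
\]
As $|\sigma|+R|\Psi_R*q_i|\leq C\mu W$, the bounds~\eqref{e.N} give~\eqref{e.cons}.

For~\eqref{e.mass}, note that $|f(y)\xi(y)-f(x)\xi^\circ(x)|\leq H(x)+R^{-1}|\xi^\circ(x)|$ when $|x-y|\leq1$. Average this against $\Psi(x-y)$ to compare the sum with $\int_U\mathfrak mf\xi^\circ$. Then apply~\eqref{e.pot} to $\mathfrak m-\theta$ and integrate by parts. The total error is at most $C\mu\int_UW(H+R^{-1}|\xi^\circ|)$, and Poincar\'e's inequality for $\xi^\circ$ completes the proof.
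\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hom}]
The solution exists and is unique because $\eta_*$ is connected and infinite. Let $f:=\ahom\Delta\bar u$, extended to~$\Rd$ with the same supremum and Lipschitz constant. We normalize so that $\|f\|_{L^\infty}+R\Lip f=1$, and claim that, for $R\geq\X_0^2$,
\begin{equation}\label{e.goal}
R^{-\frac d2}\|u-\bar u\|_U\lesssim\mu R.
\end{equation}
Let $w:=u-\cT\bar u$, and let $\bar N=\bar N_1+\bar N_2$ be the function $N$ associated with~$\bar u$. We have $\cE(u,\xi)=-\sum f\xi$ and $-\theta\int f\xi^\circ=\bar a\int\nabla\bar u\cdot\nabla\xi^\circ$. So Lemma~\ref{l.twoscale} gives, for every test pair,
\begin{equation}\label{e.w}
|U|^{-1}|\cE(w,\xi)|\lesssim\fint_UW^3\bar NH+\mu\|H\|_{\uL^2(U)}.
\end{equation}

\emph{Step 1. Energy estimate.} Put $w^\circ:=\min\{1,\dist(\cdot,\Rd\setminus U)\}\,[w]$. If $\dist(x,\Rd\setminus U)\leq1$, then $w\circ\pi$ vanishes at some $x'\in B_{5\rho(x)}(x)$. Indeed, take $x'=x$ if $\dist(x,U)>\rho(x)$. Otherwise $\rho(x)\leq\sqrt R$, and we take for~$x'$ the center of an exterior ball of radius $2\rho(x)$ at the boundary point nearest to~$x$. By~\eqref{e.local}, the test pair $(w,w^\circ)$ therefore satisfies
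\begin{equation}\label{e.wcirc}
H+|[w]-w^\circ|\leq CKDw.
\end{equation}
Insert this pair in~\eqref{e.w}. By~\eqref{e.WN}, \eqref{e.fubini} and $K\leq CR^{1/4}$, we obtain
\begin{equation}\label{e.H1}
R^{-\frac d2}\|\nabla w\|\lesssim(\mu R)^{\frac12}.
\end{equation}

\emph{Step 2. Duality.} We show that $\|w^\circ\|_{\uL^2(U)}\lesssim\mu R$. Assuming $w^\circ\neq0$, let $\bar v\in H^1_0(U)$ solve $-\bar a\Delta\bar v=w^\circ/\|w^\circ\|_{\uL^2(U)}$. By~\eqref{e.cons} for the pair $(w,w^\circ)$, together with~\eqref{e.WN} and~\eqref{e.H1},
\[
\|w^\circ\|_{\uL^2(U)}=\bar a\fint_U\nabla\bar v\cdot\nabla w^\circ\lesssim|U|^{-1}|\cE(w,\cT\bar v)|+\mu R.
\]
Now use~\eqref{e.w} with $\xi=\cT\bar v$ and $\xi^\circ=\tilde v+\tilde b_i[\phi_i]$. For this pair, \eqref{e.phiW} and~\eqref{e.N} give $H\leq CW^2(M+N)$. By~\eqref{e.norms} and~\eqref{e.WN}, $\|H\|_{\uL^2(U)}\lesssim R$ and
\begin{multline*}
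\fint_UW^5\bar N(M+N)\lesssim\|\bar N_1\|_{\uL^2(U)}\|M\|_{\uL^p(U)}+\frac\mu R\|\bar N_2\|_{\uL^2(S)}\|M\|_{\uL^p(S)}\\
+\|W^5\bar N\|_{\uL^2(U)}\|N\|_{\uL^2(U)}\lesssim\mu R.
\end{multline*}
This proves the bound on~$w^\circ$.

\smallskip
\emph{Step 3. Conclusion.} The function $[w]$ is supported in $B_{CR}$. By Step~2, \eqref{e.wcirc} and~\eqref{e.H1}, $R^{-d/2}\|[w]\|_{L^2(\Rd)}\lesssim\mu R$. Let $r:=\sqrt R$. Using~\eqref{e.moll}, and the fact that a large ball of radius~$2r$ contains at most $Cr^d$ vertices, we get
\[
\|w\|_U\leq\|w-[w]_r\|_U+\|[w]_r\|_U\leq Cr\|\nabla w\|+C\|[w]\|_{L^2(\Rd)}\lesssim\mu R^{1+\frac d2}.
\]
The exterior ball barrier and the interior gradient estimate for Poisson's equation give $|\nabla\bar u|\leq CR$. Hence $|\cT\bar u-\bar u|\leq CR(\mu+1_V\sum_i|\phi_i|)$ on $\eta_*\cap U$. With~\eqref{e.phiW}, this proves~\eqref{e.goal}.

For $\X_0^2\leq R\leq C$ the theorem is trivial, since $U$ then contains a bounded number of vertices. For larger~$R$, \eqref{e.goal} says that $\|u-\bar u\|_U\leq C\mathcal W^{C(d)}\mu R^{-1}\|\bar u\|_*$, and we apply Lemma~\ref{l.W}. If $d=2$, then $\mu$ is comparable to $m^{1/2}$ and $\mathcal W^{C(d)}\leq C+\O(m^{-1/4})$, as required. If $d\geq3$, write the lemma as $\mathcal W\leq C(1+X_R)$, where $X_R=\O(R^{-1/6})$ with constants independent of~$U_0$. Then~\eqref{e.minscale} provides the scale~$\X$.
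\end{proof}

\appendix

\section{The two corrections to the error estimate}\label{a.nec}

\emph{The norm of~$\bar u$.} Take $\chi\in C_c^\infty(B_1)$ with $\chi(0)=0$ and $\Delta\chi(0)=1$, and set
\[
\bar u:=\sum_{y\in\eta_*\cap V}\eps^2\chi\bigl((\cdot-y)/\eps\bigr).
\]
For small~$\eps$, this function vanishes on~$\eta_*$, while $u$ solves $\cL u=\ahom$ on $\eta_*\cap V$. So $\|u-\bar u\|_U$ is positive and independent of~$\eps$, whereas $\|\bar u\|_{L^2(U)}\to0$. Thus $\|\bar u\|_*$ cannot be replaced by $\|\bar u\|_{L^2(U)}$. Nor can it be replaced by $R^{2+d/2}\|\nabla^2\bar u\|_{L^\infty}$, since $\nabla^2\bar u$ stays bounded and $\|u\|_U$ has order $R^{2+d/2}$ by Theorem~\ref{t.hom}.

\medskip

\emph{The random term in the plane.} Let $d=2$ and $\ahom\Delta\bar u=-1$. If the theorem held without~$\mathcal Y_m$, then the inequality
\begin{equation}\label{e.false}
\|u-\bar u\|_U\leq Cm^{\frac12}R^2
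\end{equation}
would fail with probability smaller than any power of~$R$. We derive a contradiction by adding dead ends to the cluster.

Fix a ball $B$ with closure in~$U_0$, so that $\bar u\geq cR^2$ on~$RB$. Call $z\in5\mathbb Z^2\cap RB$ a \emph{slot} if $B_{5/4}(z)\setminus B_{1/4}(z)$ contains exactly one point~$x_z$ of~$\eta$, and $x_z\in\eta_*\cap B_{3/4}(z)$. A local modification of the cloud shows that this has positive probability. By the ergodic theorem, there are at least $cR^2$ slots with probability tending to one. The points in the disc $B_{1/4}(z)$ of a slot are adjacent only to each other and to~$x_z$. They do not affect which sites are slots. Hence, given the slots and the rest of the cloud, the discs carry independent Poisson processes.

Add to these discs an independent Poisson process of intensity $\delta:=Am^{1/2}/R$, where $A$ is a large constant. Let $n_z$ be the number of points added at the slot~$z$. The law of the new cloud has a density with respect to~$\P$ whose second moment is at most $\exp(C\delta^2R^2)\leq R^{CA^2}$. Therefore, with probability tending to one, both clouds satisfy~\eqref{e.false} and have at most $CR^2$ points in~$U$, and
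\[
c\delta R^2\leq\sum_zn_z\leq\sum_zn_z^2\leq C\delta R^2.
\]
In particular $|\sum_{\eta_*\cap V}(u-\bar u)|\leq Cm^{1/2}R^3$ for both clouds.

On the other hand, $\sum_{\eta_*\cap V}u$ is the maximum of $2\sum\xi-\|\nabla\xi\|^2$ over functions vanishing outside~$V$. The original solution equals $u(x_z)+1$ at the original points of the disc of~$z$. Giving the added points the same value shows that the maximum increases by at least $2\sum_zn_zu(x_z)$. Hence $\sum_{\eta_*\cap V}(u-\bar u)$ increases by at least
\[
\sum_zn_z\bigl(\bar u(x_z)-CR\bigr)-2\Bigl(\sum_zn_z^2\Bigr)^{\frac12}\|u-\bar u\|_U\geq cAm^{\frac12}R^3
\]
for large~$R$. This is a contradiction if $A$ is large enough.

\end{document}
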